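\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Scattering for the fourth-order Schr\"odinger equation]{A Short Proof of Scattering for the Defocusing Fourth-order Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the defocusing fourth-order Schr\"odinger equation $iu_t+\Delta^2u+|u|^pu=0$ in dimension $d\geq9$. Miao and Zheng showed that a solution which stays bounded in $\dot H^{s_c}(\R^d)$, $s_c=\frac d2-\frac4p$, is global and scatters, provided $s_c\geq1$ and either $p$ is an even integer or $s_c<2+p$. We give a short proof of this theorem in its whole range. If the solution fails to scatter, a weak limit of its rescalings is a nonzero solution that radiates in neither time direction. We rule out such solutions by one dyadic double Duhamel inequality, conservation of mass and a two-particle virial identity. The proof uses no stability theory, no profile decomposition and no interaction Morawetz estimate, and it does not split into cases according to $p$ or $s_c$.
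\end{abstract}

\maketitle

\section{Introduction}

We consider the defocusing fourth-order Schr\"odinger equation
\begin{equation}\label{eq}
\begin{cases}
iu_t+\Delta^2u+f(u)=0,\qquad (t,x)\in\R\times\R^d,\quad d\geq9,\\
u(0)=u_0\in\dot H^{s_c}(\R^d),
\end{cases}
\end{equation}
with $f(u)=|u|^pu$ and $s_c=\frac d2-\frac4p$. Smooth decaying solutions preserve the mass $\int|u|^2dx$ and the energy $\int\frac12|\Delta u|^2+\frac1{p+2}|u|^{p+2}dx$. The scaling $u\mapsto\lambda^{4/p}u(\lambda^4t,\lambda x)$ preserves the equation and the $\dot H^{s_c}$ norm. The problem is energy-subcritical, energy-critical or energy-supercritical according as $s_c<2$, $s_c=2$ or $s_c>2$.

Equations of this type go back to Karpman \cite{Kar} and Karpman and Shagalov \cite{KS}. Their dispersive and Strichartz estimates are due to Ben-Artzi, Koch and Saut \cite{BKS} and Pausader \cite{P07}. The energy-critical problem was treated by Pausader \cite{P07,P09} and by Miao, Xu and Zhao \cite{MXZ}, and the mass-critical problem by Pausader and Shao \cite{PS}.

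At other regularities no conservation law controls the critical norm, and one assumes that it is bounded. For the second-order equation, scattering under this assumption was obtained by Kenig and Merle \cite{KM10} for $s_c=\frac12$, $d=3$, and by Killip and Visan \cite{KVs} for a range of supercritical powers. Miao and Zheng \cite{MZ} carried this program over to \eqref{eq}. Our purpose is to give a simpler proof of their theorem.

\begin{definition}[Solution]
A function $u:I\times\R^d\to\C$ is a \emph{strong solution} to \eqref{eq} on the interval $I$ if it belongs to $C(J;\dot H^{s_c})\cap L^{(d+4)p/4}(J\times\R^d)$ for each compact $J\subset I$, and
\begin{equation}\label{duh}
u(t)=e^{i(t-t_0)\Delta^2}u(t_0)+i\int_{t_0}^te^{i(t-\tau)\Delta^2}f(u(\tau))\,d\tau\qquad(t,t_0\in I).
\end{equation}
It has \emph{maximal lifespan} if it is not the restriction of a strong solution on a larger interval.
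\end{definition}

\begin{theorem}\label{main}
Let $d\geq9$ and $s_c\geq1$. If $p$ is not an even integer, suppose also that $s_c<2+p$. Let $u:I\times\R^d\to\C$ be a maximal-lifespan solution to \eqref{eq} with $u\in L^\infty(I;\dot H^{s_c})$. Then $I=\R$, $u\in L^{(d+4)p/4}(\R\times\R^d)$, and there are unique $u^\pm\in\dot H^{s_c}$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta^2}u^\pm\|_{\dot H^{s_c}}=0.
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{MZ}, with the same hypotheses. Besides textbook material, the proof quotes only the Strichartz estimate, the fractional chain rule and the refined Sobolev inequality, all stated in Section~2.1. The local existence that we need is proved below. Uniqueness of solutions is never used.
\end{remark}

\subsection{The outline of the proof of Theorem \ref{main}}

Write $s=s_c$ and $S(t)=e^{it\Delta^2}$, and fix $E\geq\sup_{t\in I}\|u(t)\|_{\dot H^s}$. We work in a class of solutions which is closed under weak limits.

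\begin{definition}
A \emph{weak solution} on an interval $J$ is a weakly continuous map $v:J\to\dot H^s$ which obeys \eqref{duh} and $\sup_t\|v(t)\|_{\dot H^s}\leq E$. A weak solution on $\R$ is \emph{non-radiative} if $S(-t)v(t)\wto0$ in $\dot H^s$ as $t\to+\infty$ and as $t\to-\infty$. The set of non-radiative solutions is denoted by $\NN$.
\end{definition}

Theorem \ref{main} follows at once from the next two statements.

\begin{theorem}[Reduction]\label{red}
If $\NN=\{0\}$, then the conclusion of Theorem \ref{main} holds for every maximal-lifespan solution bounded by $E$ in $\dot H^s$.
\end{theorem}

\begin{theorem}[Rigidity]\label{rig}
$\NN=\{0\}$.
\end{theorem}

The reduction is elementary. A frequency-localized free wave decays like $|t|^{-d/2}$, rather than $|t|^{-d/4}$. The critical bound alone then makes the Duhamel integral converge weakly, at a uniform rate. As a result, any weak limit of rescalings of $u$ whose time or scale degenerates is non-radiative.

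To describe the rigidity argument, let $g_{\leq N}$ and $g_N$ be the Littlewood--Paley pieces of $g$, and set
\[
\beta_N(g)=N^{-4/p}\|g_{\leq N}\|_\infty,\qquad N\in2^{\mathbb Z}.
\]
We fix a threshold $\eta=\eta(d,p,E)>0$, small enough for Proposition \ref{crit} and Lemma \ref{absorb} below. A pair $(t,N)$ is a \emph{concentration point} of $v$ if $\beta_N(v(t))>\eta$. Let $\BB(v)$ be the set of all $N$ that occur in concentration points of $v$. We say that a bounded function $h\geq0$ on $\R$ \emph{vanishes in the mean} if $\frac1T\int_0^Th\to0$ as $T\to+\infty$.

\begin{theorem}[Negative and additional regularity]\label{reg}
There is $\delta>0$ with the following properties. Let $v\in\NN$ and $A_N=\sup_t\|v_N(t)\|_2$.
\begin{enumerate}
\item[(i)] If $\BB(v)$ is empty, then $v=0$.
\item[(ii)] If $\BB(v)\subset[1,\infty)$, then $A_N\lesssim\min\{N^\delta,N^{-s}\}$.
\item[(iii)] If $\BB(v)$ is bounded above, then $A_N\lesssim_vN^{-5/2-\delta}$ for $N\geq1$.
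\item[(iv)] If $\beta_N(v(t))$ vanishes in the mean for every $N$, then so does $\|v_N(t)\|_2$ for every $N$.
\end{enumerate}
\end{theorem}

If $\NN\neq\{0\}$, we take a nonzero element of least norm. Conservation of mass lets us arrange that $\BB(v)$ is a finite set. By (ii) and (iii), $v$ is then bounded in $H^{5/2}$. A virial identity and (iv) show that its mass is zero, which is a contradiction.

The proof in \cite{MZ} builds a stability theory in exotic Strichartz spaces, and quotes the reduction to three kinds of almost periodic solutions, which rests on profile decompositions. It then proves additional $L^q$ decay through several cases in $p$ and $s_c$, and quotes an interaction Morawetz estimate. None of these steps is needed here.

Many ingredients come from earlier work. Tao \cite{Tao} used weak asymptotic states and the double Duhamel formula of \cite{CKSTT} to study bounded solutions of subcritical equations; see Roy \cite{Roy} for the fourth-order case. The double Duhamel route to negative regularity is due to Killip and Visan \cite{KVf,KVs}, and Lemma \ref{absorb} plays the part of their acausal Gronwall inequality. Pausader and Shao \cite{PS} combined the double Duhamel formula with the frequency-localized decay rate.

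Reducing to a Liouville theorem for weak limits is in the spirit of Martel and Merle \cite{MM} and of Duyckaerts, Kenig and Merle \cite{DKM}. Minimal elements come from Kenig and Merle \cite{KM06}, and our choice of a lowest frequency is modelled on \cite{KTV,KVf}. The iteration in Lemma \ref{novan} is the one used against finite time blowup in \cite{KVs,MZ}. Two-particle virial identities with cutoffs averaged over many scales were used for the second-order equation by Dodson \cite{Dod} and by Dodson and Murphy \cite{DM}. For fourth-order equations, a one-particle virial orthogonal to the momentum is used in \cite{PS,IKN}.

\medskip
Section 2 contains the basic estimates and the proof of Theorem \ref{red}. In Section 3 we prove Theorem \ref{rig}, taking Theorem \ref{reg} for granted. Section 4, which depends only on Section 2.1, proves Theorem \ref{reg}.

\subsection{Notations}

Constants implicit in $\lesssim$ may depend on $d,p,E$, but not on $\eta$. We write $\|\cdot\|_r$ for the $L^r(\R^d)$ norm, $r'$ for the conjugate exponent, $\langle g,h\rangle=\int g\bar h$ and $\langle t\rangle=1+|t|$. The letters $M,N$ denote dyadic numbers.

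Let $0\leq\varphi\leq1$ be a smooth radial function, equal to $1$ on $\{|\xi|\leq1\}$ and supported in $\{|\xi|\leq2\}$. The operator $P_{\leq N}$ has symbol $\varphi(\xi/N)$. We put $P_{>N}=1-P_{\leq N}$, $P_N=P_{\leq N}-P_{\leq N/2}$, $g_N=P_Ng$, and so on. Let $\mathcal S_0$ be the set of $\phi$ with $\hat\phi\in C_c^\infty(\R^d\setminus\{0\})$. It is dense in $\dot H^\mu$ for $|\mu|<\frac d2$.

We have $\dot H^s\subset L^{pd/4}$. Since $p\geq\frac8{d-2}$, we also have $\frac{pd}4>\max\{2,p+1\}$. Fix $\delta\in(0,\frac12)$ so small that
\begin{equation}\label{delta}
(2p+3)\delta<ps,
\end{equation}
and so that $\gamma:=\max\{1,s-1\}+3\delta$ is less than $p+1$ when $p$ is not an even integer. Finally, set
\[
\rho=\tfrac{2d}{d+5},\qquad\theta=\tfrac{p\delta}4,\qquad
\sigma=\gamma+\tfrac32-\delta=\max\{\tfrac52,s+\tfrac12\}+2\delta.
\]

\section{Preliminaries}

\subsection{Linear and nonlinear estimates}

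The Hessian of $|\xi|^4$ is nondegenerate away from the origin. By stationary phase, $S(t)P_1$ therefore maps $L^1$ to $L^\infty$ with norm $O(\langle t\rangle^{-d/2})$. Interpolating with the $L^2$ bound and rescaling, we obtain
\begin{equation}\label{disp}
\|S(t)g_N\|_{\rho'}\lesssim N^5\langle N^4t\rangle^{-5/2}\|g_N\|_\rho.
\end{equation}

\begin{proposition}[Strichartz estimate, \cite{P07}; see {\cite[Proposition 3.1]{P09}}]
Let $\mu\in\R$, $2\leq q\leq\infty$ and $\frac2q+\frac dr=\frac d2$. If $iu_t+\Delta^2u+F=0$ on an interval $J\ni t_0$, then
\begin{equation}\label{str}
\big\||\nabla|^{\mu+\frac2q}u\big\|_{L^q(J;L^r)}\lesssim\|u(t_0)\|_{\dot H^\mu}+\big\||\nabla|^{\mu-1}F\big\|_{L^2(J;L^{\frac{2d}{d+2}})}.
\end{equation}
\end{proposition}

For $\mu=s$, we denote the norm on the left by $\|u\|_{X_q(J)}$ and the last norm on the right by $\|F\|_{Y(J)}$.

\begin{lemma}[Fractional chain rule]
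Let $1<r,b,q<\infty$ satisfy $\frac1r=\frac pb+\frac1q$. Let $\kappa\geq0$, with $\kappa<p+1$ unless $p$ is an even integer. Then
\begin{equation}\label{chain}
\big\||\nabla|^\kappa f(g)\big\|_r\lesssim\|g\|_b^p\,\big\||\nabla|^\kappa g\big\|_q.
\end{equation}
\end{lemma}

For $\kappa\leq1$ this is due to Christ and Weinstein \cite{CW}. For larger $\kappa$ it is the standard consequence of the product rule, the chain rules of \cite{CW} and \cite[Proposition A.1]{Vis}, and interpolation; see \cite[Section 2]{KVs} and \cite[Section 2]{KK}.

We record three consequences. First,
\begin{equation}\label{four}
\|f(g)\|_{\dot H^{\mu-4}}\lesssim\|g\|_{pd/4}^p\|g\|_{\dot H^\mu}\qquad(0\leq\mu\leq\max\{4,s\}).
\end{equation}
For $\mu\leq4$ this follows from the H\"older and Sobolev inequalities, since $d>8$. For $\mu>4$ apply \eqref{chain} with $r=2$, $b=\frac{pd}4$, $q=\frac{2d}{d-8}$. In particular, weak solutions satisfy
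\begin{equation}\label{lip}
\|v(t)-v(\tau)\|_{\dot H^{s-4}}\lesssim|t-\tau|.
\end{equation}

Second, $g_n\wto g$ in $\dot H^s$ implies $g_n\to g$ in $L^{p+1}_{\rm loc}$, by Rellich's theorem. Hence, by \eqref{four},
\begin{equation}\label{wc}
g_n\wto g\ \text{ in }\dot H^s\quad\Longrightarrow\quad f(g_n)\wto f(g)\ \text{ in }\dot H^{s-4}.
\end{equation}

Third, by Sobolev embedding the $X_q$ norm controls $|\nabla|^{s-1}u$ in $L^q_tL^{r_1}_x$, where $\frac d{r_1}=\frac d2-1-\frac4q$. When $q>p$ it also controls $u$ in $L^q_tL^{r_2}_x$, where $\frac d{r_2}=\frac4p-\frac4q$. Thus $X_{(d+4)p/4}\subset L^{(d+4)p/4}_{t,x}$, and \eqref{chain} gives
\begin{equation}\label{Y}
\|f(u)\|_Y\lesssim\|u\|_{X_\infty}^p\|u\|_{X_2},\qquad\|f(u)\|_Y\lesssim\|u\|_{X_{2p+2}}^{p+1}.
\end{equation}

Now let $\|g\|_{\dot H^s}\leq E$. By Bernstein's inequality, $\beta_N(g)\lesssim1$, and clearly $\beta_{N/2}(g)\lesssim\beta_N(g)$. Interpolation between $L^{pd/4}$ and $L^\infty$ gives
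\begin{equation}\label{low}
\|g_{\leq N}\|_{pd/(4-\lambda)}^p\lesssim N^\lambda\beta_N(g)^{p\lambda/4}\qquad(0<\lambda<4).
\end{equation}
The refined Sobolev inequality of G\'erard, Meyer and Oru (see \cite[Theorem 1.43]{BCD}) states that
\[
\|h\|_{pd/4}\lesssim\|h\|_{\dot H^s}^{8/(pd)}\,\sup_M\beta_M(h)^{1-8/(pd)}.
\]
Taking $h=g_{>N}$, we get
\begin{equation}\label{high}
\|g_{>N}\|_{pd/4}^p\lesssim\sup_{M\geq N}\beta_M(g)^{p-8/d}.
\end{equation}

\begin{lemma}[Dyadic estimate]\label{dyad}
If $\|g\|_{\dot H^s}\leq E$, then
\begin{equation}\label{dy}
\begin{split}
N^{-\frac32}\|P_Nf(g)\|_\rho\lesssim{}&\beta_N(g)^\theta\sum_{M\leq N}\Big(\frac MN\Big)^\sigma\|g_M\|_2\\
&+\sum_{M>N}\beta_M(g)^\theta\Big(\frac MN\Big)^\delta\|g_M\|_2.
\end{split}
\end{equation}
Since $\delta<s<\sigma$, the right side is $O(N^{-s})$.
\end{lemma}

\begin{proof}
Write $f(g)=f(g_{\leq N})+\sum_{M>N}F_M$, where $F_M=f(g_{\leq M})-f(g_{\leq M/2})$. The series converges in $L^{pd/(4p+4)}$.

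Apply \eqref{chain} with $b=\frac{pd}{4-\delta}$ and $\frac dq=\frac d2-\frac32+\delta$, and then \eqref{low} and Bernstein's inequality. This gives
\[
\|P_Nf(g_{\leq N})\|_\rho\lesssim N^{-\gamma}\|g_{\leq N}\|_b^p\big\||\nabla|^\gamma g_{\leq N}\big\|_q
\lesssim N^{\delta-\gamma}\beta_N(g)^\theta\sum_{M\leq N}M^\sigma\|g_M\|_2,
\]
which accounts for the first sum. Next, $|F_M|\lesssim(|g_{\leq M}|^p+|g_{\leq M/2}|^p)|g_M|$. With $\frac dr=\frac d2+4-\delta$, the Bernstein and H\"older inequalities and \eqref{low} give
\[
\|P_NF_M\|_\rho\lesssim N^{\frac32-\delta}\|F_M\|_r\lesssim N^{\frac32-\delta}M^\delta\beta_M(g)^\theta\|g_M\|_2.\qedhere
\]
\end{proof}

\subsection{Local existence and a Strichartz bound}

\begin{proposition}[Local existence]\label{lwp}
For every $u_0\in\dot H^s$ there is a strong solution with $u(0)=u_0$ on a neighbourhood of $t=0$.
\end{proposition}

\begin{proof}
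Let $R=\|u_0\|_{\dot H^s}+1$. By \eqref{four}, we can choose $C_R$ with $\|\Delta^2g+f(h)\|_{\dot H^{s-4}}\leq C_R$ whenever $\|g\|_{\dot H^s},\|h\|_{\dot H^s}\leq R$. Given $\varepsilon>0$, choose a compact interval $J$ centred at $0$ with $\|S(t)u_0\|_{X_{2p+2}(J)}\leq\varepsilon/2$. Let $\mathcal K$ be the set of maps $u:J\to\dot H^s$ such that
\[
\sup_t\|u(t)\|_{\dot H^s}\leq R,\quad\|u\|_{X_{2p+2}(J)}\leq\varepsilon,\quad\|u(t)-u(\tau)\|_{\dot H^{s-4}}\leq C_R|t-\tau|.
\]
Give $\mathcal K$ the topology of weak $\dot H^s$ convergence, uniform in $t$. It is convex, metrizable and, by the Arzel\`a--Ascoli theorem, compact.

For small $\varepsilon$, \eqref{str} and \eqref{Y} show that the map
\[
u\mapsto S(t)u_0+i\int_0^tS(t-\tau)f(u(\tau))\,d\tau
\]
sends $\mathcal K$ into itself. It is continuous by \eqref{wc} and dominated convergence. The Schauder--Tychonoff theorem provides a fixed point $u$. Since $f(u)\in Y(J)$, \eqref{str} shows that $u$ is a strong solution.
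\end{proof}

In the next estimate, no spacetime norm is assumed to be finite beforehand.

\begin{proposition}\label{crit}
Let $u$ be a weak solution on a compact interval $J$, and let $L\geq0$. If $u$ has no concentration point $(t,N)$ with $t\in J$ and $N>L$, then
\[
\|u\|_{X_2(J)}\lesssim1+L^2|J|^{1/2}.
\]
\end{proposition}

\begin{proof}
Put $q=\frac{2d}{d-2}$, fix $t_0\in J$, and set
\[
a_N=N^{s+1}\|u_{>N}\|_{L^2(J;L^q)},\qquad c_N=N^{s+1}\|u_{>N}(t_0)\|_{\dot H^{-1}}.
\]
Then $\sum c_N^2\lesssim1$. Since $\dot H^1\subset L^q$ and $s\geq1$, we also have
\begin{equation}\label{triv}
a_N\lesssim N^2|J|^{1/2}\qquad\text{for all }N.
\end{equation}
By \eqref{str} with $\mu=-1$,
\[
a_N\lesssim c_N+N^{s+1}\big\||\nabla|^{-2}P_{>N}f(u)\big\|_{L^2(J;L^{q'})}.
\]

Let $N>L$. Write $f(u)=f(u_{\leq N})+F+G$, with $|F|\lesssim|u_{\leq N}|^p|u_{>N}|$ and $|G|\lesssim|u_{>N}|^{p+1}$. At each time, \eqref{low} with $\lambda=2$, Sobolev embedding and \eqref{high} give
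\begin{align*}
\big\||\nabla|^{-2}P_{>N}F\big\|_{q'}&\lesssim N^{-2}\|u_{\leq N}\|_{pd/2}^p\|u_{>N}\|_q\lesssim\eta^{p/2}\|u_{>N}\|_q,\\
\big\||\nabla|^{-2}P_{>N}G\big\|_{q'}&\lesssim\|G\|_{2d/(d+6)}\lesssim\eta^{p-8/d}\|u_{>N}\|_q.
\end{align*}
For the remaining term, use \eqref{chain} with $b=\frac{pd}{4-\delta}$ and $\frac d{\tilde q}=\frac d2-3+\delta$, and then \eqref{low} and Bernstein's inequality:
\begin{align*}
\big\||\nabla|^{-2}P_{>N}f(u_{\leq N})\big\|_{q'}&\lesssim N^{-2-\gamma}\|u_{\leq N}\|_b^p\big\||\nabla|^\gamma u_{\leq N}\big\|_{\tilde q}\\
&\lesssim\eta^\theta\sum_{M\leq N}\Big(\frac MN\Big)^{\gamma+2-\delta}\|u_M\|_q.
\end{align*}
Now $u_M=u_{>M/2}-u_{>M}$ and $\gamma+2-\delta\geq s+1+\delta$. So there is $\nu=\nu(d,p)>0$ with
\[
a_N\lesssim c_N+\eta^\nu\sum_{M\leq N}\Big(\frac MN\Big)^\delta a_M\qquad(N>L).
\]
Using \eqref{triv} for $N\leq L$, and Young's inequality, we get for every $K>0$
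\[
\sum_{N\leq K}a_N^2\lesssim1+L^4|J|+\eta^{2\nu}\sum_{N\leq K}a_N^2.
\]
The last sum is finite by \eqref{triv}, so it can be absorbed when $\eta$ is small. Let $K\to\infty$. Since $q\geq2$, the Littlewood--Paley inequality gives $\|u\|_{X_2(J)}^2\lesssim\sum a_N^2$, and the result follows.
\end{proof}

\subsection{Weak limits and the proof of Theorem \ref{red}}

A \emph{truncated solution} is defined like a weak solution on $\R$, but with $f(u(\tau))$ replaced by $1_J(\tau)f(u(\tau))$ in \eqref{duh}, where $J$ is an interval containing $0$. The case $J=\R$ is allowed. Truncated solutions also obey \eqref{lip}.

For such $u$ and for $\phi\in\mathcal S_0$, Lemma \ref{dyad} and \eqref{disp} give $|\langle f(u(\tau)),S(\tau)\phi\rangle|\leq C_\phi\langle\tau\rangle^{-5/2}$. Hence $S(-t)u(t)$ has weak limits $u^\pm\in\dot H^s$ as $t\to\pm\infty$, and
\begin{equation}\label{tail}
|\langle S(-t)u(t)-u^\pm,\phi\rangle|\leq C_\phi\langle t\rangle^{-3/2}\qquad(\pm t\geq0).
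\end{equation}
The constant $C_\phi$ does not depend on $u$ or $J$.

\begin{lemma}[Compactness]\label{comp}
Let $u_n$ be truncated solutions with $u_n^+\wto0$ and $u_n^-\wto0$. Then there is $v\in\NN$ such that, along a subsequence, $u_n(\tau_n)\wto v(\tau)$ in $\dot H^s$ whenever $\tau_n\to\tau\in\R$.
\end{lemma}

\begin{proof}
The convergence to some weakly continuous $v$, bounded by $E$, follows from \eqref{lip} and the Arzel\`a--Ascoli theorem. We may assume that the endpoints of the intervals $J_n$ converge in $[-\infty,\infty]$. If $t$ lies outside the closed limit interval, then $u_n(t)=S(t)u_n^\pm$ for large $n$, so $v(t)=0$. By \eqref{wc}, it follows that $1_{J_n}(t)f(u_n(t))\wto f(v(t))$ for all but at most two values of $t$. By dominated convergence, $v$ is a weak solution on $\R$. Passing to the limit in \eqref{tail} shows that $v\in\NN$.
\end{proof}

Let $G_{N,y}\,g(x)=N^{-4/p}g(y+x/N)$. This is an isometry of $\dot H^s$. For fixed $g\in\dot H^s$ and arbitrary $y_n\in\R^d$,
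\begin{equation}\label{weak0}
G_{N_n,y_n}S(t_n)g\wto0\qquad\text{if }\ |t_n|+|\log N_n|\to\infty.
\end{equation}
Indeed, by density we may take $g$ and the test function in $\mathcal S_0$, and we may argue along subsequences. If $|\log N_n|\to\infty$, the Fourier supports are eventually disjoint. If $N_n$ is constant, \eqref{disp} applies.

Given a concentration point $(t_0,N)$ of $u$, choose $y$ with $|u_{\leq N}(t_0,y)|>\eta N^{4/p}$. We call
\[
t\mapsto G_{N,y}\,u(t_0+N^{-4}t)
\]
the \emph{rescaling of $u$ about $(t_0,N)$}. Its weak asymptotic states are $G_{N,y}S(t_0)u^\pm$, so rescaling preserves $\NN$. Any limit $v$ of rescalings about concentration points is nonzero, because $|v_{\leq1}(0,0)|\geq\eta$.

\begin{proof}[Proof of Theorem \ref{red}]
By Proposition \ref{lwp}, $I$ is open. By time translation and the symmetry $u(t)\mapsto\bar u(-t)$, it suffices to study $u$ on $[0,T)$, where $0\in I$ and $T=\sup I$. If $T<\infty$, then $u(t)$ has a weak limit as $t\to T$, by \eqref{lip}. Continue $u|_{[0,T)}$ by the free flow to obtain a truncated solution with $J=[0,T)$.

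Suppose that $u$ has concentration points $(t_n,N_n)$ with $t_n\in[0,T)$ and $t_n+|\log N_n|\to\infty$. By \eqref{weak0}, Lemma \ref{comp} applies to the rescalings about these points. It yields a nonzero element of $\NN$, contrary to the hypothesis.

So there is $L$ such that all concentration points with $t\in[0,T)$ have $t<L$ and $N<L$. Apply Proposition \ref{crit} on compact subintervals of $[0,T)\cap[0,L]$. Apply it again, with $0$ in place of $L$, on compact subintervals of $[0,T)\cap[L,\infty)$. We obtain $u\in X_2([0,T))$, and then $f(u)\in Y([0,T))$ by \eqref{Y}.

By \eqref{str}, $u\in L^{(d+4)p/4}([0,T)\times\R^d)$, and $S(-t)u(t)$ converges strongly in $\dot H^s$ as $t\to T$. If $T$ were finite, Proposition \ref{lwp} would extend $u$ beyond $T$ as a strong solution. Hence $T=\infty$ and $u$ scatters.
\end{proof}

\section{Extinction of non-radiative solutions}

In this section we assume Theorem \ref{reg} and prove Theorem \ref{rig}. Suppose that $\NN\neq\{0\}$, and let
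\[
E_*=\inf\Big\{\sup_t\|v(t)\|_{\dot H^s}:\ v\in\NN,\ v\neq0\Big\}.
\]
Call $v\in\NN\setminus\{0\}$ \emph{minimal} if it attains this infimum.

\subsection{Minimal solutions}

By Theorem \ref{reg}(i), each term of a minimizing sequence has a concentration point. Rescaling about these points and applying Lemma \ref{comp}, we see that minimal solutions exist. In the same way, any sequence of rescalings of a minimal solution about concentration points has a subsequence converging to a minimal solution.

The next lemma says that concentration at a very high frequency uses up the whole norm.

\begin{lemma}\label{all}
Let $v$ be minimal, and let $(t_n,N_n)$ be concentration points with $N_n\to\infty$. Then $\|v_N(t_n)\|_2\to0$ for each fixed $N$.
\end{lemma}

\begin{proof}
It suffices to prove this along a subsequence. So we may assume that the rescalings $w_n$ of $v$ about $(t_n,N_n)$ converge to a minimal solution $w$. Let $\Pi_n$ be the orthogonal projection onto the frequencies $|\xi|\leq2N/N_n$. Fix $\tau\in\R$. Then $(1-\Pi_n)w_n(\tau)\wto w(\tau)$, and by \eqref{lip},
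\[
\|\Pi_n(w_n(\tau)-w_n(0))\|_{\dot H^s}\lesssim(N/N_n)^4|\tau|\to0.
\]
By orthogonality,
\[
\limsup_n\|\Pi_nw_n(0)\|_{\dot H^s}^2\leq E_*^2-\|w(\tau)\|_{\dot H^s}^2.
\]
The infimum of the right side over $\tau$ is zero, since $w$ is minimal. Finally, by scaling, $N^s\|v_N(t_n)\|_2\lesssim\|\Pi_nw_n(0)\|_{\dot H^s}$.
\end{proof}

\begin{lemma}[Conservation of mass]\label{mass}
Let $v$ be minimal, and suppose that $v\in L^\infty_{\rm loc}(\R;\dot H^{-\varepsilon})$ for some $\varepsilon\in(0,4]$. Then $\|v(t)\|_2$ is constant.
\end{lemma}

\begin{proof}
The low and high frequency tails of $v$ are small in $L^2$, locally uniformly in time. With \eqref{lip}, this gives $v\in C(\R;L^2)$. It therefore suffices to show that $\|v(t)\|_2$ is constant near any $t_0$ with $v(t_0)\neq0$.

By Lemma \ref{all}, there is no sequence of concentration points with $t_n\to t_0$ and $N_n\to\infty$. So Proposition \ref{crit} gives $v\in X_2(J)$ on a compact neighbourhood $J$ of $t_0$. Applying Sobolev embedding to $v_{>1}$ and Bernstein's inequality to $v_{\leq1}$, we find $v\in L^2(J;L^{2d/(d-4)})$. By H\"older's inequality, $f(v)\in L^2(J;L^{2d/(d+4)})$. Hence, for $t\in J$,
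\[
\|v_{\leq N}(t)\|_2^2-\|v_{\leq N}(t_0)\|_2^2=-2\im\int_{t_0}^t\langle f(v),P_{\leq N}^2v\rangle\,d\tau
\]
converges to $-2\im\int_{t_0}^t\int|v|^{p+2}\,dx\,d\tau=0$ as $N\to\infty$.
\end{proof}

\subsection{Vanishing in finite time}

\begin{lemma}\label{novan}
If $v$ is minimal, then $v(t)\neq0$ for every $t$.
\end{lemma}

\begin{proof}
Suppose that $v(t_0)=0$. By \eqref{duh} and \eqref{four}, for $0\leq\mu\leq s$,
\[
v\in L^\infty_{\rm loc}(\R;\dot H^\mu)\quad\Longrightarrow\quad v\in L^\infty_{\rm loc}(\R;\dot H^{\mu-4}).
\]
Starting from $\mu=s$ and interpolating, we reach $L^2$ in finitely many steps, and $\dot H^{-4}$ in one more. Lemma \ref{mass} then gives $v=0$, a contradiction.
\end{proof}

\subsection{Frequency cascades}

\begin{proposition}\label{sol}
There is a minimal solution $v\in L^\infty(\R;H^{5/2})$ such that $\|v(t)\|_2$ is a positive constant and $\sum_N\sup_t\|v_N(t)\|_2<\infty$.
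\end{proposition}

\begin{proof}
{\bf Step 1: Low frequencies.} Let $w$ be minimal. By Theorem \ref{reg}(i) and rescaling, we may assume that $(0,1)$ is a concentration point of $w$. For an integer $k\geq1$, let $\mathcal C_k$ be the set of concentration points $(t,N)$ of $w$ with $N^4|t|\leq k$. It contains $(0,1)$.

We claim that $N$ is bounded away from zero on $\mathcal C_k$. Otherwise, take $(t_n,N_n)\in\mathcal C_k$ with $N_n\to0$ and $-N_n^4t_n\to\tau$. Along a subsequence, the rescalings $w_n$ about these points converge to a minimal solution $\tilde w$. But
\[
w_n(-N_n^4t_n)=G_{N_n,y_n}w(0)\wto0
\]
by \eqref{weak0}. Thus $\tilde w(\tau)=0$, contrary to Lemma \ref{novan}.

We may therefore choose $(t_k,N_k)\in\mathcal C_k$ with the least possible $N_k$. If $N<N_k$ and $|t-t_k|\leq kN_k^{-4}$, then $N^4|t|\leq2k/16\leq k$, so $(t,N)$ is not a concentration point. In other words, the rescaling $w_k$ of $w$ about $(t_k,N_k)$ satisfies
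\[
\beta_N(w_k(t))\leq\eta\qquad(N<1,\ |t|\leq k).
\]
Let $v$ be a subsequential limit of $w_k$. It is minimal. Since $\beta_N$ is weakly lower semicontinuous, $\BB(v)\subset[1,\infty)$.

{\bf Step 2: High frequencies.} By Theorem \ref{reg}(ii), $\sum A_N<\infty$ and $v\in L^\infty(\R;\dot H^{-\delta/2})$. By Lemma \ref{mass}, $\|v(t)\|_2$ is a positive constant. If $\BB(v)$ were unbounded, Lemma \ref{all} and dominated convergence would give times $t_n$ with
\[
\|v(t_n)\|_2\leq\sum_N\|v_N(t_n)\|_2\to0.
\]
So $\BB(v)$ is bounded, and Theorem \ref{reg}(iii) gives $v\in L^\infty(\R;H^{5/2})$.
\end{proof}

\subsection{The soliton-like solution}

\begin{proposition}[Two-particle virial estimate]\label{vir}
If $v\in L^\infty(\R;H^{5/2})$ is a weak solution, then
\[
Q(t)=\iint_{|x-y|\leq1}|v(t,x)|^{p+2}|v(t,y)|^2\,dx\,dy
\]
vanishes in the mean.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $v$. Set $z=x-y$ and
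\begin{gather*}
U=v(t,x)v(t,y),\qquad V=|v(t,x)|^p+|v(t,y)|^p,\\
H=\Delta_x^2+\Delta_y^2,\qquad\Lambda=z\cdot(\nabla_x-\nabla_y)+d.
\end{gather*}
Then $U_t=i(H+V)U$, and $\Lambda$ is skew-symmetric on $L^2(\R^{2d})$. For an integer $n\geq1$, let
\[
\chi(z)=\frac1n\sum_{j=1}^n\varphi(2^{-j}z).
\]
This function has compact support and equals $1$ for $|z|\leq1$. The derivatives of the summands live on different dyadic annuli, so
\begin{equation}\label{chi}
|\partial^\alpha\chi(z)|\lesssim_\alpha n^{-1}(1+|z|)^{-|\alpha|}\qquad(|\alpha|\geq1).
\end{equation}

Put $W=\chi U$ and $\mathcal M(t)=\langle i\Lambda W,W\rangle$. Then $|\mathcal M(t)|\leq C_n$. By \eqref{four} with $\mu=\frac52$, $W_t$ is bounded in $H^{-3/2}(\R^{2d})$, while $\Lambda W$ is bounded in $H^{3/2}(\R^{2d})$. So $\mathcal M$ is Lipschitz, and almost everywhere
\[
\mathcal M'=2\re\langle\Lambda W,HW\rangle+2\re\langle\Lambda W,VW\rangle+2\re\langle\Lambda W,[\chi,H]U\rangle.
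\]
Each term depends continuously on $v(t)\in H^{5/2}\cap L^{pd/4}$. We may therefore compute as if $v(t)$ were a Schwartz function.

The first term equals $\langle[H,\Lambda]W,W\rangle$, that is,
\[
4\iint(|\xi|^2\xi-|\zeta|^2\zeta)\cdot(\xi-\zeta)\,|\widehat W(\xi,\zeta)|^2\,d\xi\,d\zeta.
\]
This is nonnegative, because $|\xi|^4$ is convex.

For the second term, note that $2\re(\overline W\Lambda W)=(\nabla_x-\nabla_y)\cdot(z|W|^2)$. By the symmetry between $x$ and $y$, and the identity $|v|^p\nabla|v|^2=\frac2{p+2}\nabla|v|^{p+2}$, this term equals
\begin{multline*}
2\iint|v(x)|^p\,\nabla_x\cdot\big(z\chi^2|v(x)|^2\big)\,|v(y)|^2\,dx\,dy\\
=\frac{2p}{p+2}\iint\dv_z(z\chi^2)\,|v(x)|^{p+2}|v(y)|^2\,dx\,dy.
\end{multline*}
By \eqref{chi}, $\dv_z(z\chi^2)\geq d\,1_{\{|z|\leq1\}}-C/n$. Also $\|v\|_{p+2}^{p+2}\leq\|v\|_{pd/4}^p\|v\|_{2d/(d-4)}^2\lesssim1$. So the second term is at least $\frac{2pd}{p+2}Q-C/n$.

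The commutator $[\chi,H]$ has order three, and its coefficients are derivatives of $\chi$ of positive order. Thus the third term is a finite sum of real parts of integrals
\[
\iint c(z)\,\partial^\alpha U\,\overline{\partial^{\alpha'}U}\,dx\,dy,\qquad|\alpha|\leq1,\quad|\alpha'|\leq3,
\]
where $|c|+|\nabla c|\lesssim1/n$ by \eqref{chi}. Integrating by parts once when $|\alpha'|=3$, we bound each of them by $Cn^{-1}\|U\|_{H^2}^2\lesssim1/n$.

Altogether, $\mathcal M'\geq\frac{2pd}{p+2}Q-C/n$, with $C$ independent of $n$. Hence
\[
\limsup_{T\to\infty}\frac1T\int_0^TQ(t)\,dt\lesssim\frac1n,
\]
and $n$ is arbitrary.
\end{proof}

\begin{remark}
For a general weight $a(z)$, the kinetic term has principal symbol proportional to $(|\xi|^2\xi-|\zeta|^2\zeta)\cdot\nabla^2a(z)(\xi-\zeta)$. For the Morawetz weight $a=|z|$ this takes both signs: it equals $-2$ at $z=e_1$, $\xi=3e_1+e_2$, $\zeta=2e_2$. This is why we use a truncated quadratic weight.
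\end{remark}

\begin{proof}[Proof of Theorem \ref{rig}]
Let $v$ be given by Proposition \ref{sol}. Let $m(t)$ be the supremum of $\|v(t)\|_{L^2(B)}$ over all balls $B$ of diameter $1$. By H\"older's inequality, $m^{p+4}\lesssim Q$, so $m$ vanishes in the mean by Proposition \ref{vir}.

The kernel of $P_{\leq N}$ is a Schwartz function, so $\beta_N(v(t))\lesssim_Nm(t)$. By Theorem \ref{reg}(iv), each $\|v_N(t)\|_2$ vanishes in the mean. Since $\sum A_N<\infty$, so does $\|v(t)\|_2$. But this quantity is a positive constant. The contradiction shows that $\NN=\{0\}$.
\end{proof}

\section{Negative regularity}

It remains to prove Theorem \ref{reg}. Throughout this section, $v\in\NN$ and $A_N=\sup_t\|v_N(t)\|_2$, so that $A_N\lesssim N^{-s}$.

\subsection{The double Duhamel inequality}

\begin{lemma}
For all $t$ and $N$,
\begin{equation}\label{dd}
\|v_N(t)\|_2\lesssim N^{5/2}\int_\R\langle N^4(t-\tau)\rangle^{-5/4}\|P_Nf(v(\tau))\|_\rho\,d\tau.
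\end{equation}
In particular,
\begin{equation}\label{dd2}
A_N\lesssim N^{-3/2}\sup_t\|P_Nf(v(t))\|_\rho.
\end{equation}
\end{lemma}

\begin{proof}
Let $F(\tau)=P_Nf(v(\tau))$. Since $v$ is non-radiative,
\[
v_N(t)=i\int_{-\infty}^tS(t-\tau)F(\tau)\,d\tau=-i\int_t^\infty S(t-\tau')F(\tau')\,d\tau',
\]
where both improper integrals converge weakly in $L^2$. Pair the two expressions, take the two limits one after the other, and use \eqref{disp}. This gives
\[
\|v_N(t)\|_2^2\lesssim N^5\int_{-\infty}^t\int_t^\infty\langle N^4(\tau'-\tau)\rangle^{-5/2}\|F(\tau)\|_\rho\|F(\tau')\|_\rho\,d\tau'\,d\tau.
\]
Now use $\langle a+b\rangle^{-5/2}\leq\langle a\rangle^{-5/4}\langle b\rangle^{-5/4}$ for $a,b\geq0$.
\end{proof}

\subsection{Decay away from the concentration frequencies}

\begin{lemma}\label{absorb}
If $2\delta\leq\alpha\leq\sigma-\delta$, then
\[
\sup_NN^\alpha A_N\lesssim D:=\sup_{N\in\BB(v)}N^{\alpha-s},
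\]
where $D=0$ if $\BB(v)$ is empty.
\end{lemma}

\begin{proof}
For $K>0$, let $\omega_N=\min\{N^\alpha,KN^s\}$ and $\Omega=\sup_N\omega_NA_N$. Then $\Omega$ is finite. Both $\alpha$ and $s$ lie in $[2\delta,\sigma-\delta]$, so
\[
\frac{\omega_N}{\omega_M}\leq\Big(\frac NM\Big)^{\sigma-\delta}\quad(M\leq N),\qquad
\frac{\omega_N}{\omega_M}\leq\Big(\frac NM\Big)^{2\delta}\quad(M>N).
\]
If $M\in\BB(v)$, then $\omega_MA_M\lesssim D$. If $M\notin\BB(v)$, then $\beta_M(v(t))\leq\eta$ for all $t$. Hence, for $N\notin\BB(v)$, \eqref{dd2} and \eqref{dy} give
\[
\omega_NA_N\lesssim\sum_{M\leq N}\Big(\frac MN\Big)^\delta\eta^\theta\Omega+\sum_{M>N}\Big(\frac NM\Big)^\delta(\eta^\theta\Omega+D).
\]
Therefore $\Omega\lesssim D+\eta^\theta\Omega$, with a constant independent of $K$. For small $\eta$ we get $\Omega\lesssim D$. Let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Part (i) is the case $D=0$ of Lemma \ref{absorb}. Part (iii) follows by taking $\alpha=\sigma-\delta$, which exceeds $s$ and is at least $\frac52+\delta$.

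For (ii), take $\alpha=2\delta$. Then $D\leq1$, so $A_N\lesssim N^{-2\delta}$. Hence $v\in L^\infty(\R;\dot H^\mu)$ for $2\delta<\mu\leq s$. By \eqref{delta}, we may take $\mu=\frac{ps-\delta}{p+1}$. For this value,
\[
\dot H^\mu\subset L^{(p+1)r},\qquad\frac dr=\frac d2+4+\delta.
\]
Here $r>1$, because $d\geq9$ and $\delta<\frac12$. Thus $f(v)\in L^\infty(\R;L^r)$. By \eqref{dd2} and Bernstein's inequality,
\[
A_N\lesssim N^{-3/2}N^{3/2+\delta}\sup_t\|f(v(t))\|_r\lesssim N^\delta.
\]

For (iv), note that vanishing in the mean is preserved by taking positive powers, by convolution with a nonnegative integrable function, and by forming sums $\sum h_M$ with $\sum\sup h_M<\infty$. Insert $\|v_M(t)\|_2\lesssim M^{-s}$ into \eqref{dy}. It follows that $\|P_Nf(v(t))\|_\rho$ vanishes in the mean. By \eqref{dd}, so does $\|v_N(t)\|_2$.
\end{proof}

This completes the proof of Theorem \ref{rig}, and with it the proof of Theorem \ref{main}.

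\end{document}
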